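\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=cyan]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\pd}{\partial}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Stability of the Optimal Extension Theorem]{Sharp Stability of the Optimal $L^p$ Extension Theorem and of Suita's Inequality}
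\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\BB^n\times\CC^k$ be a pseudoconvex domain with a plurisubharmonic weight, and let $0<p\leq2$. Suppose that a minimal $L^p$ extension from the central fibre falls short of the optimal Ohsawa-Takegoshi bound by a fraction $\delta$. We prove that its fibre integrals are constant up to an error $C_n\delta$ in weak $L^1$, and up to $C_n\delta\log(e/\delta)$ in $L^1$. Both rates are sharp. In particular, a weight whose Bergman kernel is almost minimal is close to a multiple of $\log|F|$ with $F$ holomorphic. We also prove a stability theorem for the weighted Suita inequality, with an absolute constant, on every open Riemann surface that has a Green function.
\end{abstract}

\maketitle

\section{Introduction}

The Ohsawa-Takegoshi extension theorem \cite{OT} is the main source of lower bounds for Bergman kernels. Let $\Omega\subset\BB^n_z\times\CC^k_w$ be a pseudoconvex domain, where $\BB^n$ is the unit ball and $k\geq0$, and let $\Omega_z=\{w:(z,w)\in\Omega\}$. When $k=0$, integration over a nonempty fibre means evaluation. Let $\varphi$ be plurisubharmonic on $\Omega$, let $0<p\leq2$, and let $f\in\calO(\Omega_0)$ satisfy
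\begin{equation} \label{Eq:Norm}
\int_{\Omega_0}|f|^pe^{-\varphi}d\lambda=1.
\end{equation}
The optimal form of the theorem, due to B{\l}ocki \cite{Blocki} and Guan-Zhou \cite{GuanZhou}, provides a holomorphic extension $F$ of $f$ with $\int_\Omega|F|^pe^{-\varphi}d\lambda\leq\pi^n/n!$. We call an extension \textit{minimal} if this integral is as small as possible. Minimal extensions exist by Montel's theorem. For such an $F$, we define the \textit{defect} $\delta\in[0,1)$ by
\begin{equation} \label{Eq:Defect}
\int_\Omega|F|^pe^{-\varphi}d\lambda=(1-\delta)\frac{\pi^n}{n!}.
\end{equation}

The simplest case is $k=0$, $\Omega=\BB^n$ and $\varphi(0)>-\infty$. The defect is then determined by the weighted $p$-Bergman kernel:
\begin{equation} \label{Eq:Kernel}
K_{\BB^n,p}(0;e^{-\varphi}):=\sup_{H\in\calO(\BB^n)\setminus\{0\}}\frac{|H(0)|^p}{\int_{\BB^n}|H|^pe^{-\varphi}d\lambda}=\frac{1}{1-\delta}\cdot\frac{n!}{\pi^n}e^{\varphi(0)}.
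\end{equation}
Building on one-dimensional results of Guan-Mi \cite{GuanMi} and Liu-Xu \cite{LiuXu}, Xu recently settled the equality case.

\begin{theorem}[Xu {\cite[Theorems 1.2 and 1.4]{Xu}}] \label{Thm:Xu}
If $\varphi>-\infty$ is plurisubharmonic on $\BB^n$, then $\delta=0$ in \eqref{Eq:Kernel} exactly when $\varphi$ is pluriharmonic.
\end{theorem}

This is a weighted analogue of the equality part of Suita's conjecture \cite{Suita}, which was proved in \cite{GuanZhou}. For convex domains, Wang \cite{Wang} has determined the equality case of the multidimensional Suita inequality of B{\l}ocki-Zwonek \cite{BZ}. These rigidity theorems lead to the stability problem:
\medskip
\begin{center}\itshape
what can be said when the optimal bound is almost attained?
\end{center}
\medskip

Several authors have improved the optimal constant for particular weights or under positivity assumptions on the curvature; see Hosono \cite{Hosono}, Kikuchi \cite{Kikuchi}, Xu-Zhou \cite{XuZhou}, Inayama \cite{Inayama} and Liu-Xu \cite{LiuXu}. For general weights and $p=2$, however, the defect does not control the curvature. The smooth weights $\log(|z_1-\frac12|^2+\varepsilon)$ decrease to $2\log|z_1-\frac12|$, whose defect is zero. Their defects therefore tend to zero, while their curvatures converge to a nonzero divisor. So Theorem \ref{Thm:Xu} is not stable as it stands.

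Our main result is that the distribution of the mass of $F$ is stable. It requires no regularity and no strict positivity. Throughout, $C_n$ denotes a constant depending only on the codimension $n$.

\begin{theorem} \label{Thm:Main}
Let $\Omega\subset\BB^n\times\CC^k$ be a pseudoconvex domain, $\varphi$ a plurisubharmonic function on $\Omega$, and $0<p\leq2$. Let $F$ be a minimal extension of a function $f$ satisfying \eqref{Eq:Norm}, let $\delta$ be its defect, and put
\begin{equation*}
\rho(z)=\int_{\Omega_z}|F|^pe^{-\varphi}d\lambda,\quad z\in\BB^n.
\end{equation*}
Then
\begin{equation} \label{Eq:Weak}
\lambda\{z\in\BB^n:|\rho(z)-1|>t\}\leq C_n\frac{\delta}{t},\quad t>0,
\end{equation}
and
\begin{equation} \label{Eq:Strong}
\int_{\BB^n}|\rho-1|\,d\lambda\leq C_n\,\delta\log\frac{e}{\delta}.
\end{equation}
\end{theorem}

Since $\delta$ is a difference of squared norms when $p=2$, one might expect an error of order $\sqrt\delta$. The true order is linear, and the logarithm in \eqref{Eq:Strong} cannot be removed (Section \ref{Sec6}). For $k=0$ we obtain a statement about the weight itself, because $|\log\rho|>t$ implies $|\rho-1|>t/2$ when $t\leq1$.

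\begin{corollary} \label{Cor:Weight}
Let $\varphi$ be plurisubharmonic on $\BB^n$ with $\varphi(0)>-\infty$, let $0<p\leq2$, and define $\delta$ by \eqref{Eq:Kernel}. Then there is $F\in\calO(\BB^n)$ with $\int_{\BB^n}\big||F|^pe^{-\varphi}-1\big|d\lambda\leq C_n\delta\log(e/\delta)$ and
\begin{equation*}
\lambda\big\{z\in\BB^n:\big|\varphi-p\log|F|\big|>t\big\}\leq C_n\frac{\delta}{t},\quad 0<t\leq1.
\end{equation*}
\end{corollary}

If $\delta=0$, then $\varphi=p\log|F|$, and the necessity part of Theorem \ref{Thm:Xu} follows. For $p<2$ the divisors disappear, and Theorem \ref{Thm:Xu} is stable in its original form.

\begin{theorem} \label{Thm:SmallP}
Let $\varphi$ and $\delta$ be as in Corollary \ref{Cor:Weight}, with $0<p<2$. For $0<r<1$ and every unit vector $\xi\in\CC^n$,
\begin{equation*}
\min\left\{1,\ \frac{1}{2\pi}\int_0^{2\pi}\varphi(re^{i\theta}\xi)\,d\theta-\varphi(0)\right\}\leq\frac{C(n,r)}{2-p}\,\delta.
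\end{equation*}
\end{theorem}

By Jensen's formula, the mass of $i\pd\dbar\varphi$ on a compact set is then $O(\delta)$ as $\delta\to0$.

Finally we turn to Suita's inequality itself. Let $X$ be an open Riemann surface with Green function $G<0$ with pole at $o$. In a coordinate $z$ centred at $o$, the logarithmic capacity is $c_\beta=\lim_{z\to0}e^{G}/|z|$. We identify forms with their coefficients in local coordinates, so that $\int_X|F|^2=\frac i2\int_XF\wedge\bar F$. Let $\varphi$ be subharmonic with $\varphi(o)>-\infty$, and let $K_X(o;e^{-\varphi})$ be the weighted Bergman kernel of holomorphic $1$-forms. The extended Suita conjecture, proved in \cite{GuanZhou}, includes the inequality $\pi K_X(o;e^{-\varphi})\geq c_\beta^2e^{\varphi(o)}$.

\begin{theorem} \label{Thm:Suita}
Define $\delta$ by $c_\beta^2e^{\varphi(o)}=(1-\delta)\pi K_X(o;e^{-\varphi})$. Let $F$ be the holomorphic $1$-form with $F(o)=c_\beta e^{\varphi(o)/2}dz$ that minimizes $\int_X|F|^2e^{-\varphi}$. Then
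\begin{equation} \label{Eq:Suita}
\int_X\Big(|F|e^{-\varphi/2}-2e^{G}|\pd G|\Big)^2\leq84\pi\delta.
\end{equation}
\end{theorem}

The constant does not depend on the topology of $X$, and the power of $\delta$ is optimal. If $\varphi=0$ and $\delta=0$, then $F/(2\pd G)$ is a holomorphic function of modulus $e^G$, which is the key point in the equality part of Suita's conjecture. Bounds of a different kind for the Suita defect, in terms of periods, are given by Deng-Huang-Liu \cite{DHL}. We do not claim that our constants are best possible, and we do not treat the stability of the inequality of \cite{BZ} on general domains.

The proof of Theorem \ref{Thm:Main} has three steps. We first compare the minimal extensions for the weights $e^{-\varphi}$ and $(1-|z|^2)e^{-\varphi}$. This produces approximate lifts to $\Omega$ of all the fields $F\,\pd/\pd z_i$, with total energy $O(\delta)$. We then show that $\pd\dbar\rho$ is a \textit{quadratic} expression in the errors of these lifts. The linear terms cancel, which explains the linear rate. Finally, we recover $\rho$ from $\pd\dbar\rho$ by singular integral estimates.

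The idea of extracting vector fields from equality in an $L^2$ estimate comes from Berndtsson \cite{Berndtsson11}; see also \cite{Wang}. The identity behind the first two steps is a polarized form of Siu's $\pd\dbar$-Bochner-Kodaira formula \cite{Siu}, which Berndtsson \cite{Berndtsson96} applied to extension problems. Theorem \ref{Thm:Suita} rests on a nonlinear variant of that identity, and Theorem \ref{Thm:SmallP} uses the slicing method of \cite{Xu}.

Section \ref{Sec2} collects the tools. Theorems \ref{Thm:Main}, \ref{Thm:SmallP} and \ref{Thm:Suita} are proved in Sections \ref{Sec3}, \ref{Sec4} and \ref{Sec5}, and Section \ref{Sec6} deals with sharpness.

\section{Preliminaries} \label{Sec2}

In Sections \ref{Sec2} and \ref{Sec3}, the letter $C$ denotes constants depending only on $n$. We write $\BB=\BB^n$, $\sigma=1-|z|^2$ and $\|u\|_{1,\infty}=\sup_{t>0}t\,\lambda\{|u|>t\}$. An expression $|f|^pe^{-\varphi}$ is taken to be $0$ where $f=0$.

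\subsection{Optimal and Minimal Extensions}

\begin{theorem}[B{\l}ocki \cite{Blocki}, Guan-Zhou \cite{GuanZhou}] \label{Thm:Ext}
Let $\Omega\subset\CC^n_z\times\CC^k_w$ be a pseudoconvex domain and $0<p\leq2$. Let $\varphi,\psi$ be plurisubharmonic on $\Omega$, with $\psi$ smooth and $|z|^2e^\psi<1$. Every $f\in\calO(\Omega_0)$ for which the right side below is finite has an extension $F\in\calO(\Omega)$ with
\begin{equation*}
\int_\Omega|F|^pe^{-\varphi}d\lambda\leq\frac{\pi^n}{n!}\int_{\Omega_0}|f|^pe^{-\varphi-n\psi}d\lambda.
\end{equation*}
\end{theorem}

Suppose $\Omega\subset\BB\times\CC^k$, and let $l\geq0$ be an integer. Apply the theorem with $p=2$ and $\psi=0$ to $\{(z,z',w):(z,w)\in\Omega,\ (z,z')\in\BB^{n+l}\}$, and use the mean value inequality in $z'$. This gives an extension $F$ with
\begin{equation} \label{Eq:ExtWeighted}
\int_\Omega|F|^2\sigma^le^{-\varphi}d\lambda\leq\int_\BB\sigma^ld\lambda\cdot\int_{\Omega_0}|f|^2e^{-\varphi}d\lambda.
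\end{equation}

The next observation is the basis of the Berndtsson-P\u{a}un iteration \cite{BP}, by which the case $p<2$ of Theorem \ref{Thm:Ext} is deduced from the case $p=2$.

\begin{lemma} \label{Lemma:Lp}
A minimal $L^p$ extension $F\not\equiv0$ is the minimal $L^2$ extension for the weight $\widetilde\varphi=\varphi+(2-p)\log|F|$.
\end{lemma}

\begin{proof}
Put $I=\int_\Omega|F|^pe^{-\varphi}d\lambda=\int_\Omega|F|^2e^{-\widetilde\varphi}d\lambda$. For any extension $H$, H\"older's inequality gives
\begin{equation*}
I\leq\int_\Omega|H|^pe^{-\varphi}d\lambda\leq\Big(\int_\Omega|H|^2e^{-\widetilde\varphi}d\lambda\Big)^{p/2}I^{1-p/2}.\qedhere
\end{equation*}
\end{proof}

\subsection{A Bochner-Kodaira Identity}

Let $\varphi$ be smooth and plurisubharmonic on $\Omega$, and put $d\mu=\frac{n!}{\pi^n}e^{-\varphi}d\lambda$. Repeated indices are summed. Greek indices run over all $n+k$ variables, and Latin indices over $z_1,\dots,z_n$. For smooth $(1,0)$-vector fields $A=A^\alpha\pd_\alpha$ and $B=B^\alpha\pd_\alpha$, set
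\begin{equation*}
DA=e^\varphi\pd_\alpha(e^{-\varphi}A^\alpha),\qquad
Q(A,B)=\dbar_\beta A^\alpha\,\overline{\dbar_\alpha B^\beta}+\varphi_{\alpha\bar\beta}A^\alpha\overline{B^\beta}.
\end{equation*}

\begin{lemma} \label{Lemma:BK}
If $A,B$ have compact support in $\Omega$ and $\eta$ is a smooth function, then
\begin{equation*}
\int\eta\,Q(A,B)\,d\mu=\int\Big(\eta\,DA\,\overline{DB}+\eta_\alpha A^\alpha\overline{DB}+\eta_{\bar\beta}\,DA\,\overline{B^\beta}+\eta_{\alpha\bar\beta}A^\alpha\overline{B^\beta}\Big)d\mu.
\end{equation*}
\end{lemma}

\begin{proof}
The commutation rule $(\pd_\alpha-\varphi_\alpha)\dbar_\beta=\dbar_\beta(\pd_\alpha-\varphi_\alpha)+\varphi_{\alpha\bar\beta}$ gives
\begin{align*}
\pd_\alpha\dbar_\beta\big(A^\alpha\overline{B^\beta}e^{-\varphi}\big)={}&\pd_\alpha\big(A^\alpha\overline{DB}e^{-\varphi}\big)+\dbar_\beta\big(DA\,\overline{B^\beta}e^{-\varphi}\big)\\
&+\big(Q(A,B)-DA\,\overline{DB}\big)e^{-\varphi}.
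\end{align*}
Multiply by $\eta$ and integrate by parts.
\end{proof}

Fix a complete K\"ahler metric $\omega$ on $\Omega$. At a given point, take linear coordinates that are orthonormal for $\omega$, and split the matrix $(\dbar_\beta A^\alpha)$ into its symmetric part $M^+$ and its antisymmetric part $M^-$. Then $Q=Q^+-Q^-$, where
\begin{equation*}
Q^+(A,A)=|M^+|^2+\varphi_{\alpha\bar\beta}A^\alpha\overline{A^\beta},\qquad Q^-(A,A)=|M^-|^2
\end{equation*}
are semipositive Hermitian forms. We associate with $A$ the $(n+k,1)$-form
\begin{equation*}
\widehat A=\omega\wedge\big(A\lrcorner\,(dz_1\wedge\dots\wedge dz_n\wedge dw_1\wedge\dots\wedge dw_k)\big).
\end{equation*}
Every $(n+k,1)$-form arises in this way. Since $d\omega=0$, the measure $|\dbar\widehat A|^2_\omega\,dV_\omega$ is a constant multiple of $Q^-(A,A)\,d\lambda$.

\subsection{Analysis on the Ball}

We use the invariant metric $g_{i\bar j}=-\pd_i\dbar_j\log\sigma$ of $\BB$, whose inverse is $g^{i\bar j}=\sigma(\delta_{ij}-z_i\bar z_j)$. The norm of a tensor in this metric is written $|\cdot|_g$. For a vector $Y$ we have $|Y|^2_{g(z)}=|Y|^2/\sigma+|\inner{Y,z}|^2/\sigma^2$.

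For $x\in\BB$, consider the ellipsoid $E_x=\{z:|z-x|_{g(x)}<1/10\}$. Choose a complex affine bijection $L_x:\BB\to E_x$, and write $\theta E_x=L_x(\theta\BB)$. For $z\in E_x$ we have $|z-x|^2<\sigma(x)/100$ and $|\inner{z-x,x}|<\sigma(x)/10$. It follows that $E_x\subset\BB$ and
\begin{equation} \label{Eq:Compare}
\tfrac12|Y|_{g(x)}\leq|Y|_{g(z)}\leq2|Y|_{g(x)},\quad z\in E_x.
\end{equation}
Take a maximal family $E_\nu=E_{x_\nu}$ for which the sets $\frac1{100}E_\nu$ are disjoint. By \eqref{Eq:Compare}, the sets $\frac18E_\nu$ cover $\BB$, and each $E_\nu$ meets at most $C$ others. Hence there is a partition of unity $\chi_\nu\in C_c^\infty(\frac14E_\nu)$ with $\|\chi_\nu\circ L_{x_\nu}\|_{C^2}\leq C$.

We need two classical weak type estimates. If $\mathcal N$ is the fundamental solution of the Laplacian, then $u\mapsto\nabla^2\mathcal N*u$ is bounded from $L^1$ to weak $L^1$ \cite[Chapter II]{Stein}. The Bergman projection $P$ of $\BB$ satisfies $\|Pu\|_{1,\infty}\leq C\|u\|_{L^1}$ \cite{Bekolle,McNeal}. We also need the following estimate of Henkin-Skoda type (compare \cite{Skoda}), for which we include a proof.

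\begin{lemma} \label{Lemma:HS}
For every real $v\in C^\infty(\BB)$ there is a pluriharmonic function $h$ with
\begin{equation*}
\|v-h\|_{L^1(\BB)}\leq CM,\quad\text{where}\quad M=\int_\BB|\pd\dbar v|_g\,d\lambda+\sup_{\frac12\BB}|\pd\dbar v|_g.
\end{equation*}
\end{lemma}

\begin{proof}
Put $V(z)=v(0)+2\int_0^1z_iv_i(tz)\,dt$. Then $\Re V=v$ and $\dbar_jV=2\int_0^1tz_iv_{i\bar j}(tz)\,dt$. We have $|y|_{g(y)}\leq1/\sigma(y)$, and every covector $\xi$ satisfies $|\xi|^2_{g(z)}\leq\frac{\sigma(z)}{\sigma(tz)}|\xi|^2_{g(tz)}$. Therefore
\begin{equation*}
|\dbar V|_g(z)\leq2\sigma(z)^{1/2}\int_0^1\sigma(tz)^{-3/2}|\pd\dbar v|_g(tz)\,dt.
\end{equation*}
The part with $|tz|<1/2$ is at most $CM$. We integrate the remaining part in polar coordinates, using $\int_s^1(1-R^2)^{1/2}dR\leq(1-s^2)^{3/2}$. This gives $\int_\BB|\dbar V|_g\,d\lambda\leq CM$.

It remains to find $H\in\calO(\BB)$ with $\|V-H\|_{L^1}\leq C\int_\BB|\dbar V|_g\,d\lambda$. By dilation, Montel's theorem and Fatou's lemma, we may assume that $V$ is smooth on $\overline\BB$. Let $d\lambda_1$ be the probability measure proportional to $\sigma\,d\lambda$. Average the Bochner-Martinelli formula for $V(0)$ over concentric balls, and note that $\sigma|\dbar V|\leq|\dbar V|_g$. We obtain
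\begin{equation*}
\Big|V(0)-\int_\BB V\,d\lambda_1\Big|\leq C\int_\BB\sigma^2|z|^{1-2n}|\dbar V|\,d\lambda\leq C\int_\BB|z|^{1-2n}|\dbar V|_g\,d\lambda_1.
\end{equation*}
Let $\Phi_x$ be the involutive automorphism exchanging $0$ and $x$. Apply the last inequality to $(V\circ\Phi_x)(1-\inner{z,x})^{-n-2}$ and change variables. The holomorphic function $H(x)=\int_\BB V(y)(1-\inner{x,y})^{-n-2}d\lambda_1(y)$ then satisfies
\begin{equation*}
|V(x)-H(x)|\leq C\int_\BB\frac{\sigma(y)\,|\Phi_y(x)|^{1-2n}}{|1-\inner{x,y}|^{n+2}}\,|\dbar V|_g(y)\,d\lambda(y).
\end{equation*}
The substitution $x=\Phi_y(z)$ turns the integral of this kernel with respect to $x$ into $\int_\BB|z|^{1-2n}|1-\inner{z,y}|^{-n}d\lambda(z)$. This is bounded in $y$ by \cite[Proposition 1.4.10]{Rudin}.
\end{proof}

\section{Proof of Theorem \ref{Thm:Main}} \label{Sec3}

Until the last step of the proof we work in the \textit{regular case}: $p=2$, $\Omega\Subset\BB\times\CC^k$, and $\varphi$ is smooth and plurisubharmonic near $\overline\Omega$. We write $\|\cdot\|$ for the norm of $L^2(\mu)$, tensors being measured with $g$. Thus $\|F\|^2=1-\delta$.

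Let $F_1$ be the extension of $f$ that minimizes $\int\sigma|F_1|^2d\mu$. It belongs to $L^2(\mu)$, because $\sigma$ is bounded below on $\Omega$. By \eqref{Eq:ExtWeighted}, $(n+1)\int\sigma|F_1|^2d\mu\leq1$. Since $F$ is orthogonal to the $L^2$ holomorphic functions vanishing on $\Omega_0$, we have $\|F_1\|^2=1-\delta+\|F_1-F\|^2$. Hence
\begin{equation} \label{Eq:Gap}
(n+1)\int\sigma|F_1|^2d\mu-\|F_1\|^2\leq\delta-\|F_1-F\|^2.
\end{equation}

For an $n$-tuple $\bA=(A_1,\dots,A_n)$ of vector fields on $\Omega$, let $a=(A_i^l)$ be the $n\times n$ matrix of their $z$-components. We regard $a$ as an endomorphism of the tangent space of $\BB$.

\begin{lemma} \label{Lemma:Lift}
For every $\varepsilon>0$ there are smooth vector fields $A_1,\dots,A_n$ with compact support in $\Omega$ such that the function
\begin{equation*}
e=|a-F\,\Id|_g^2+g^{i\bar j}DA_i\,\overline{DA_j}+g^{i\bar j}(Q^++Q^-)(A_i,A_j)
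\end{equation*}
satisfies $\int e\,d\mu\leq C(\delta+\varepsilon)$.
\end{lemma}

\begin{proof}
The Christoffel symbols of $g$ are $\Gamma^m_{li}=(\delta_l^m\bar z_i+\delta_i^m\bar z_l)/\sigma$. They satisfy
\begin{equation} \label{Eq:Christoffel}
\pd_lg^{m\bar j}=-\Gamma^m_{li}g^{i\bar j},\qquad\dbar_q\Gamma^m_{li}=\delta^m_lg_{i\bar q}+\delta^m_ig_{l\bar q}.
\end{equation}
Define covectors $\Gamma a$ and $\calD\bA$ by
\begin{equation*}
(\Gamma a)_i=\Gamma^m_{li}a^l_m,\qquad(\calD\bA)_i=DA_i-(\Gamma a)_i.
\end{equation*}
Since $|\pd\log\sigma|_g\leq1$, we have $|\Gamma a|_g\leq C|a|_g$. For compactly supported $\bA$ and smooth $u=(u_1,\dots,u_n)$, integration by parts gives
\begin{equation} \label{Eq:Adjoint}
\int\inner{\calD\bA,u}_g\,d\mu=-\int g^{i\bar j}A_i^\alpha\,\overline{\dbar_\alpha u_j}\,d\mu.
\end{equation}
By \eqref{Eq:Christoffel}, $(\pd_l\dbar_qg^{i\bar j})a_i^l\overline{a_j^q}=|\Gamma a|_g^2-|a|_g^2-|\tr a|^2$. So Lemma \ref{Lemma:BK}, applied with $\eta=g^{i\bar j}$ and summed over $i,j$, yields
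\begin{equation} \label{Eq:Nakano}
\|\calD\bA\|^2=\int\Big(g^{i\bar j}Q(A_i,A_j)+|a|_g^2+|\tr a|^2\Big)d\mu.
\end{equation}

Now take $u=-\Gamma(F_1\Id)$, that is, $u_i=-(n+1)F_1\bar z_i/\sigma$. Then
\begin{equation*}
|u|_g^2=(n+1)^2|z|^2|F_1|^2,\qquad\dbar u_j=-(n+1)F_1\,g_{j\bar l}\,d\bar z_l.
\end{equation*}
For a tuple $H$ of $L^2$ holomorphic functions, we have $\inner{H,u}_g=-(n+1)\sigma\overline{F_1}\,z_iH_i$. Since $z_iH_i$ vanishes on $\Omega_0$, the minimality of $F_1$ shows that $u$ is orthogonal to all such $H$.

Regard $u$ as an $(n+k,0)$-form with values in the trivial bundle $\CC^n$ with metric $g^{i\bar j}e^{-\varphi}$. Being orthogonal to $\ker\dbar$, it lies in the closure of the range of $\dbar^*$. The operator $\dbar^*$ vanishes on the orthogonal complement of the $\dbar$-closed $(n+k,1)$-forms. So $u$ is a limit of images under $\dbar^*$ of $\dbar$-closed forms. As $\omega$ is complete, compactly supported smooth forms are dense in $\operatorname{Dom}\dbar\cap\operatorname{Dom}\dbar^*$ for the graph norm \cite[Chapter VIII, Theorem 3.2]{Demailly}. By \eqref{Eq:Adjoint}, $\dbar^*\widehat\bA$ is a nonzero constant multiple of $\calD\bA$. Hence we can choose a compactly supported smooth $\bA$ with
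\begin{equation} \label{Eq:Approx}
\|\calD\bA-u\|^2+\int g^{i\bar j}Q^-(A_i,A_j)\,d\mu\leq\varepsilon.
\end{equation}

By \eqref{Eq:Adjoint}, $\int\inner{\calD\bA,u}_g\,d\mu=(n+1)\int\overline{F_1}\tr a\,d\mu$. Expanding the squares and using \eqref{Eq:Nakano}, we get
\begin{align*}
&\int\Big(g^{i\bar j}Q(A_i,A_j)+|a-F_1\Id|_g^2+|\tr a-nF_1|^2\Big)d\mu\\
&\qquad=\|\calD\bA-u\|^2-\|u\|^2+n(n+1)\|F_1\|^2\\
&\qquad=\|\calD\bA-u\|^2+(n+1)\Big((n+1)\int\sigma|F_1|^2d\mu-\|F_1\|^2\Big).
\end{align*}
Together with \eqref{Eq:Gap} and \eqref{Eq:Approx}, this gives
\begin{equation*}
\int g^{i\bar j}Q^+(A_i,A_j)\,d\mu+\|a-F_1\Id\|^2+(n+1)\|F_1-F\|^2\leq(n+1)\delta+\varepsilon.
\end{equation*}
The lemma follows, because $DA_i=(\calD\bA-u)_i+(\Gamma(a-F_1\Id))_i$.
\end{proof}

Let $m$ be a finite positive measure on $\BB$. We say that a real function $u\in L^1(\BB)$ is \textit{controlled by $m$} if
\begin{equation} \label{Eq:Control}
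\Big|\int_\BB(u\circ L_x)\,\eta_{i\bar j}\,d\lambda\Big|\leq\frac{m(E_x)}{\lambda(E_x)}\,\|\eta\|_{C^2}
\end{equation}
for all $x\in\BB$, all $\eta\in C_c^\infty(\BB)$ and all $i,j$.

\begin{lemma} \label{Lemma:Quadratic}
For every $\varepsilon>0$, the function $\rho$ is controlled by a measure of total mass at most $C(\delta+\varepsilon)$.
\end{lemma}

\begin{proof}
Take $\bA$ from Lemma \ref{Lemma:Lift} and put $b=a-F\,\Id$. Let $\eta\in C_c^\infty(\BB)$, viewed as a function on $\Omega$. Apply Lemma \ref{Lemma:BK} to $A_i,A_j,\eta$. Its right side equals the same expression with $a$ replaced by $b$, plus
\begin{equation*}
\int\big(\eta_{\bar j}DA_i+\eta_{l\bar j}a_i^l\big)\overline F\,d\mu+\int\big(\eta_i\overline{DA_j}+\eta_{i\bar q}\overline{a_j^q}\big)F\,d\mu-\int\eta_{i\bar j}|F|^2d\mu.
\end{equation*}
Since $F$ is holomorphic, the first integral is $\int D(\eta_{\bar j}\overline FA_i)\,d\mu=0$. The second vanishes for the conjugate reason. Thus
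\begin{equation} \label{Eq:Quadratic}
\begin{split}
\frac{n!}{\pi^n}\int_\BB\rho\,\eta_{i\bar j}\,d\lambda=\int\Big(&\eta_{l\bar q}\,b_i^l\overline{b_j^q}+\eta_l\,b_i^l\,\overline{DA_j}+\eta_{\bar q}\,DA_i\,\overline{b_j^q}\\
&+\eta\,DA_i\,\overline{DA_j}-\eta\,Q(A_i,A_j)\Big)d\mu.
\end{split}
\end{equation}
Replace $\eta$ by $\eta\circ L_x^{-1}$, and contract the free indices with two columns of the matrix $dL_x$. By \eqref{Eq:Compare}, these columns have $g$-length at most $1$ on $E_x$. Likewise, $\eta\circ L_x^{-1}$ and the tensors of its first and second partial derivatives have $g$-norm at most $C\|\eta\|_{C^2}$. By the Cauchy-Schwarz inequality, the right side of \eqref{Eq:Quadratic} is then at most $C\|\eta\|_{C^2}\int_{\{z\in E_x\}}e\,d\mu$ in modulus. After a change of variables this is \eqref{Eq:Control}, where $m$ is $C$ times the push-forward of $e\,d\mu$ to $\BB$.
\end{proof}

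The next two lemmas are statements of linear analysis. The first is local.

\begin{lemma} \label{Lemma:Local}
Let $u\in L^1(\BB)$ be real, with $|\int u\,\eta_{i\bar j}d\lambda|\leq\kappa\|\eta\|_{C^2}$ for all $\eta\in C_c^\infty(\BB)$ and all $i,j$. Then $u=h+r$ on $\frac12\BB$, where $h$ is pluriharmonic, $\|r\|_{1,\infty}\leq C\kappa$, and
\begin{equation*}
\Big|\int r\eta\,d\lambda\Big|\leq C\kappa\|\eta\|_{C^2},\quad\eta\in C_c^\infty(\tfrac12\BB).
\end{equation*}
\end{lemma}

\begin{proof}
By the Hahn-Banach theorem, $\Delta u=\sum_{|\gamma|\leq2}\pd^\gamma m_\gamma$ on $\BB$. Here the derivatives are real, and the $m_\gamma$ are real measures on $\BB$ of total variation at most $C\kappa$. Put $u'=\sum\pd^\gamma(\mathcal N*m_\gamma)$. Then $u''=u-u'$ is harmonic on $\BB$, so $u'$ is locally integrable there.

Moving the derivatives onto the test function gives $|\int u'\eta\,d\lambda|\leq C\kappa\|\eta\|_{C^2}$ for $\eta\in C_c^\infty(\BB)$. The kernels $\mathcal N$ and $\nabla\mathcal N$ are locally integrable, and convolution with $\nabla^2\mathcal N$ is of weak type. So the mollifications of $u'$ have weak $L^1$ norm at most $C\kappa$ on $\frac12\BB$. The same holds for their almost everywhere limit $u'$.

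The functions $u''_{i\bar j}$ are harmonic and satisfy $|\int u''_{i\bar j}\eta\,d\lambda|\leq C\kappa\|\eta\|_{C^4}$. By the mean value property, they are bounded by $C\kappa$ on $\frac12\BB$. Lemma \ref{Lemma:HS}, applied to $u''(z/2)$, gives a pluriharmonic $h$ with $\|u''-h\|_{L^1(\frac12\BB)}\leq C\kappa$. Take $r=u'+u''-h$.
\end{proof}

\begin{lemma} \label{Lemma:Global}
If $u$ is controlled by $m$ and $\int_\BB uH\,d\lambda=0$ for every holomorphic polynomial $H$, then $\|u\|_{1,\infty}\leq Cm(\BB)$.
\end{lemma}

\begin{proof}
Put $M=m(\BB)$, $\kappa_\nu=m(E_\nu)/\lambda(E_\nu)$ and $\Lambda=\sum\kappa_\nu\mathbf 1_{E_\nu}$. Then $\|\Lambda\|_{L^1}\leq CM$, and $\Lambda\leq CM$ on $\frac12\BB$. Lemma \ref{Lemma:Local}, applied to $u\circ L_{x_\nu}$, gives $u=h_\nu+r_\nu$ on $\frac12E_\nu$. Set
\begin{equation*}
v=\sum\chi_\nu h_\nu,\qquad r=\sum\chi_\nu r_\nu,
\end{equation*}
so that $u=v+r$. By bounded overlap, $\|r\|_{1,\infty}\leq C\sum m(E_\nu)\leq CM$. The mean value property of $h_\nu=u-r_\nu$ shows that $\|\chi_\nu h_\nu\|_{L^1}\leq C\int_{E_\nu}|u|\,d\lambda+Cm(E_\nu)$. Hence both series converge absolutely in $L^1$.

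If $y\in\frac14E_\nu\cap\frac14E_{\nu'}$, then $\frac18E_y\subset\frac12E_\nu\cap\frac12E_{\nu'}$ by \eqref{Eq:Compare}. On this set, $h_\nu-h_{\nu'}=r_{\nu'}-r_\nu$ is pluriharmonic. Test it against a radial bump function in the chart $L_y$, and against the first derivatives of that function. We get
\begin{equation*}
|h_\nu-h_{\nu'}|(y)+|d(h_\nu-h_{\nu'})|_g(y)\leq C(\kappa_\nu+\kappa_{\nu'}).
\end{equation*}
Near $y$ we have $\pd\dbar v=\sum_\nu\pd\dbar\big(\chi_\nu(h_\nu-h_{\nu'})\big)$, so $|\pd\dbar v|_g\leq C\Lambda$. By Lemma \ref{Lemma:HS}, $v=h+v_1$ with $h\in L^1(\BB)$ pluriharmonic and $\|v_1\|_{L^1}\leq CM$.

It remains to estimate $h$. For a holomorphic polynomial $H$, Lemma \ref{Lemma:Local} and the Cauchy estimates in the charts $L_{x_\nu}$ give
\begin{equation*}
\Big|\int_\BB r\overline H\,d\lambda\Big|\leq C\sum m(E_\nu)\,\big\|(\chi_\nu\overline H)\circ L_{x_\nu}\big\|_{C^2}\leq C\int_\BB|H|\,\Lambda\,d\lambda.
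\end{equation*}
By the Hahn-Banach theorem, there is a function $r_1$ with $|r_1|\leq C\Lambda$ and $\int r\overline Hd\lambda=\int r_1\overline Hd\lambda$ for all such $H$. Thus $Pr=Pr_1$. Since $Pu=0$, we obtain $Ph=-P(v_1+r_1)$. A real integrable pluriharmonic function satisfies $h=2\Re Ph-Ph(0)$. The weak type estimate for $P$ now gives $\|h\|_{1,\infty}\leq CM$. As $u=h+v_1+r$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Consider first the regular case. For a holomorphic polynomial $H(z)$, the function $(H-H(0))F$ vanishes on $\Omega_0$, so it is orthogonal to $F$. Hence $u=\rho-(1-\delta)$ satisfies $\int_\BB uH\,d\lambda=0$. Lemmas \ref{Lemma:Quadratic} and \ref{Lemma:Global} give $\|u\|_{1,\infty}\leq C(\delta+\varepsilon)$ for every $\varepsilon>0$. This proves \eqref{Eq:Weak}.

Next, let $p=2$ with $\Omega$ and $\varphi$ arbitrary. Choose pseudoconvex domains $\Omega^{(j)}\Subset\Omega$ increasing to $\Omega$, and smooth plurisubharmonic functions $\varphi^{(j)}$, defined near $\overline{\Omega^{(j)}}$, decreasing to $\varphi$. The numbers $c_j=\int_{\Omega^{(j)}_0}|f|^2e^{-\varphi^{(j)}}d\lambda$ tend to $1$. Let $F^{(j)}$ be the minimal extension of $f$ for $(\Omega^{(j)},\varphi^{(j)})$. Then
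\begin{equation*}
\int_{\Omega^{(j)}}|F^{(j)}|^2e^{-\varphi^{(j)}}d\lambda\leq\int_\Omega|F|^2e^{-\varphi}d\lambda.
\end{equation*}
By Montel's theorem, Fatou's lemma and the uniqueness of $F$, the $F^{(j)}$ converge to $F$ locally uniformly, and the left side tends to the right side. So the integrands, extended by zero, converge in $L^1(\Omega)$. The fibre integrals of the normalized extensions $F^{(j)}/\sqrt{c_j}$ therefore tend to $\rho$ in $L^1(\BB)$, and their defects tend to $\delta$. Thus \eqref{Eq:Weak} passes to the limit.

For $p<2$, apply the case $p=2$ to the weight $\widetilde\varphi$ of Lemma \ref{Lemma:Lp}. This changes neither $\rho$, nor $\delta$, nor the normalization \eqref{Eq:Norm}.

Finally, $\rho\geq0$ and $\int_\BB(\rho-1)d\lambda\leq0$. Hence
\begin{equation*}
\int_\BB|\rho-1|\,d\lambda\leq2\int_\BB(1-\rho)_+\,d\lambda\leq2\int_0^1\min\Big\{\frac{\pi^n}{n!},\frac{C\delta}{t}\Big\}dt,
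\end{equation*}
which gives \eqref{Eq:Strong}.
\end{proof}

\section{Proof of Theorem \ref{Thm:SmallP}} \label{Sec4}

Constants in this section depend only on $n$ and $r$. We may assume $\varphi(0)=0$. Put $\phi(\zeta)=\varphi(\zeta\xi)$ for $\zeta\in\DD$, and let $d\nu=\frac n\pi(1-|\zeta|^2)^{n-1}d\lambda$, a probability measure on $\DD$. For $0<|x|<r$, define
\begin{equation*}
k_x(\zeta)=1+\frac{1}{\log(1/|x|)}\log\Big|\frac{x-\zeta}{1-\bar x\zeta}\Big|,
\end{equation*}
so that $k_x(0)=0$.

\begin{lemma} \label{Lemma:Gain}
There are $c,s_0\in(0,1)$ such that $\int e^{-sk_x}d\nu\leq1-cs$ whenever $0<|x|<r$ and $0\leq s\leq s_0$.
\end{lemma}

\begin{proof}
The mean of $k_x$ on the circle $|\zeta|=R$ is
\begin{equation*}
1-\frac{\log\max\{R,|x|\}}{\log|x|}\geq\Big(1-\frac{\log R}{\log r}\Big)_+.
\end{equation*}
So $\int k_x\,d\nu\geq2c$ for some $c>0$. With $s_1=\min\{1,\log(1/r)\}$ we have $e^{s_1|k_x|}\leq2e/|x-\zeta|$, whose $\nu$-integral is bounded uniformly in $x$. Taylor's formula now gives $\int e^{-sk_x}d\nu\leq1-2cs+Cs^2$ for $s\leq s_1/2$.
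\end{proof}

Let $\tau=\Delta\phi/2\pi$, and let
\begin{equation*}
N=\frac1{2\pi}\int_0^{2\pi}\phi(re^{i\theta})\,d\theta=\int_{|x|<r}\log\frac r{|x|}\,d\tau(x).
\end{equation*}
We may assume $N>0$. Put $s=s_0\min\{1,N\}$, and choose $\vartheta\in(0,1]$ such that $\vartheta\int_{|x|<r}\log(1/|x|)\,d\tau=s$. Define
\begin{equation*}
\psi=\vartheta\int_{|x|<r}k_x\,\log\frac1{|x|}\,d\tau(x).
\end{equation*}
Then $\psi(0)=0$, and $\phi-\psi$ is subharmonic. Moreover, $\psi$ is an average of the functions $sk_x$. By Jensen's inequality and Lemma \ref{Lemma:Gain}, $\int e^{-\psi}d\nu\leq1-cs$.

Apply \eqref{Eq:ExtWeighted} on the disc, with $l=n-1$ and the subharmonic weight $\widetilde\phi=\phi+\frac{2-p}{p}(\phi-\psi)$. We get $H\in\calO(\DD)$ with $H(0)=1$ and $\int|H|^2e^{-\widetilde\phi}d\nu\leq1$. By H\"older's inequality,
\begin{equation*}
\int|H|^pe^{-\phi}d\nu\leq\Big(\int|H|^2e^{-\widetilde\phi}d\nu\Big)^{p/2}\Big(\int e^{-\psi}d\nu\Big)^{1-p/2}\leq1-\frac{2-p}{2}\,cs.
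\end{equation*}
If $n\geq2$, extend $H$ from the disc $\xi\DD$ to $\BB^n$ by Theorem \ref{Thm:Ext}, in codimension $n-1$ and with the auxiliary function $-\log(1-|\zeta|^2)$. If $n=1$, keep $H$. In both cases we obtain $\widetilde H\in\calO(\BB^n)$ with $\widetilde H(0)=1$ and
\begin{equation*}
1-\delta\leq\frac{n!}{\pi^n}\int_{\BB^n}|\widetilde H|^pe^{-\varphi}d\lambda\leq\int|H|^pe^{-\phi}d\nu.
\end{equation*}
Thus $\delta\geq\frac{2-p}{2}cs_0\min\{1,N\}$, which proves Theorem \ref{Thm:SmallP}.

\section{Proof of Theorem \ref{Thm:Suita}} \label{Sec5}

Assume first that $X$ is a relatively compact domain with analytic boundary in a larger surface, and that $\varphi$ is smooth on $\overline X$. We normalize $\varphi(o)=0$, and choose the coordinate so that $G=\log|z|$ near $o$. Then $c_\beta=1$.

\begin{lemma} \label{Lemma:Dipole}
There is a smooth function $v$ on $\overline X\setminus\{o\}$ such that $v=0$ on $\pd X$, the difference $v-e^\varphi/\bar z$ is smooth at $o$, and
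\begin{equation*}
R:=-e^\varphi\pd(e^{-\varphi}v)=\frac{F}{1-\delta}\quad\text{on }X\setminus\{o\}.
\end{equation*}
Moreover, $\int_X|R|^2e^{-\varphi}=\pi/(1-\delta)$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff function in the coordinate disc, equal to $1$ near $o$. Let $V\in H^1_0(X)$ minimize $\int_X|\pd V+\bar z^{-1}\pd\chi|^2e^{\varphi}$. The Euler equation says that $R=-e^\varphi(\pd V+\bar z^{-1}\pd\chi)$ is holomorphic. This is an elliptic Dirichlet problem, so $V$ is smooth on $\overline X$. Put $v=e^\varphi(V+\chi/\bar z)$.

For a holomorphic $L^2$ form $H$, we have $\int_X\pd V\,\overline H=0$. The Cauchy-Pompeiu formula then gives $\int_XR\overline He^{-\varphi}=\pi\overline{H(o)}$. So $R$ is $\pi$ times the reproducing kernel at $o$, and the remaining claims follow.
\end{proof}

We introduce
\begin{equation*}
\Theta=2e^G\pd G,\qquad a=e^{-G}-e^G,\qquad N=e^{2G}-1-2G.
\end{equation*}
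With $t=e^{2G}$ we have $N=\int_t^1\frac{1-s}{s}ds$ and $a^2=(1-t)^2/t$. Hence
\begin{equation} \label{Eq:N}
0\leq N\leq\tfrac12a^2,\qquad N_{\bar z}=-a\overline\Theta,\qquad N_{z\bar z}=|\Theta|^2-\pi[o],
\end{equation}
where $[o]$ is the unit point mass at $o$. Both $N$ and $dN$ vanish on $\pd X$. Next, put
\begin{equation*}
u=\frac va,\qquad q=|u|^2e^{-\varphi},\qquad S=u_z-(\varphi_z+G_z)u,\qquad T=u_{\bar z}+G_{\bar z}u.
\end{equation*}
By Hopf's lemma, $u$ is smooth up to $\pd X$. Near $o$, it is $z/|z|$ times a smooth function with value $1$ at $o$. Thus $q$ is smooth on $\overline X$, $q(o)=1$, and $S,T$ are bounded. Differentiating $v=au$ gives
\begin{equation} \label{Eq:R}
R=u\Theta-aS.
\end{equation}

\begin{lemma} \label{Lemma:Nonlinear}
For every smooth real function $\Phi$ on $[0,\infty)$,
\begin{align*}
\int_X\Phi(q)|\Theta|^2-\pi\Phi(1)={}&2\Re\int_X\Phi'(q)\,aS\,\overline{u\Theta}\,e^{-\varphi}+\int_XN\,q\Phi'(q)\,\varphi_{z\bar z}\\
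&-\int_XN\,\big(\Phi'(q)+q\Phi''(q)\big)\big(|S|^2-|T|^2\big)e^{-\varphi}.
\end{align*}
\end{lemma}

\begin{proof}
The $(1,0)$-forms $\alpha=S\bar ue^{-\varphi}$ and $\beta=u\overline Te^{-\varphi}$ are smooth on $\overline X$, and $q_z=\alpha+\beta$. Away from $o$, the commutator of $\pd_{\bar z}+G_{\bar z}$ with $\pd_z-\varphi_z-G_z$ is $-\varphi_{z\bar z}$. Therefore
\begin{equation*}
\Re(\alpha-\beta)_{\bar z}=(|S|^2-|T|^2)e^{-\varphi}-q\varphi_{z\bar z}.
\end{equation*}
Also, $\Re\big(q_{\bar z}(\alpha-\beta)\big)=|\alpha|^2-|\beta|^2=q(|S|^2-|T|^2)e^{-\varphi}$. It follows that
\begin{equation*}
\Re\big(\Phi'(q)(\alpha-\beta)\big)_{\bar z}=\big(\Phi'(q)+q\Phi''(q)\big)(|S|^2-|T|^2)e^{-\varphi}-q\Phi'(q)\varphi_{z\bar z}.
\end{equation*}
Multiply by $N$ and integrate. Since $\Phi'(q)(\alpha-\beta)=2\Phi'(q)\alpha-\Phi(q)_z$, integration by parts and \eqref{Eq:N} turn the left side into
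\begin{equation*}
2\Re\int_X\Phi'(q)\,a\alpha\overline\Theta-\int_X\Phi(q)|\Theta|^2+\pi\Phi(1).\qedhere
\end{equation*}
\end{proof}

The choice $\Phi=1$ gives $\int_X|\Theta|^2=\pi$. The choice $\Phi(q)=q$, combined with \eqref{Eq:R} and Lemma \ref{Lemma:Dipole}, gives an exact formula for the defect:
\begin{equation*}
\calE:=\frac{\pi\delta}{1-\delta}=\int_X\Big((a^2-N)|S|^2+N|T|^2\Big)e^{-\varphi}+\int_XNq\,\varphi_{z\bar z}.
\end{equation*}
All terms are nonnegative, and \eqref{Eq:N} yields
\begin{equation} \label{Eq:Energy}
\int_Xa^2|S|^2e^{-\varphi}\leq2\calE,\qquad\int_XN\Big((|S|^2+|T|^2)e^{-\varphi}+q\varphi_{z\bar z}\Big)\leq\calE.
\end{equation}

Now choose $\Phi(q)=(\sqrt{1+q}-\sqrt2)^2$. Then $\Phi(1)=0$, and
\begin{equation*}
\Phi'=1-\frac{\sqrt2}{\sqrt{1+q}},\qquad\Phi'+q\Phi''=1-\sqrt2\,\frac{1+q/2}{(1+q)^{3/2}}.
\end{equation*}
Both functions take values in $[-1,1]$, and $q\Phi'^2\leq\Phi$. Put $J=\int_X\Phi(q)|\Theta|^2$. Lemma \ref{Lemma:Nonlinear}, \eqref{Eq:Energy} and the Cauchy-Schwarz inequality give $J\leq2\sqrt{2\calE J}+\calE$. Hence $\sqrt J\leq(\sqrt2+\sqrt3)\sqrt\calE$. Since $|\sqrt q-1|\leq(1+\sqrt2)\sqrt{\Phi(q)}$, it follows from \eqref{Eq:R} and \eqref{Eq:Energy} that
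\begin{equation*}
\big\||R|e^{-\varphi/2}-|\Theta|\big\|_{L^2}\leq(1+\sqrt2)\sqrt J+\sqrt{2\calE}\leq9.1\sqrt\calE.
\end{equation*}
As $F=(1-\delta)R$, we conclude that
\begin{equation*}
\big\||F|e^{-\varphi/2}-|\Theta|\big\|_{L^2}\leq\sqrt{\pi\delta}\,\big(9.1\sqrt{1-\delta}+\sqrt\delta\big)\leq\sqrt{84\pi\delta}.
\end{equation*}

In the general case, exhaust $X$ by relatively compact domains $X_j\ni o$ with analytic boundary. Since $X$ is Stein, there are smooth subharmonic functions $\varphi_j$, defined near $\overline{X_j}$, decreasing to $\varphi$. The Green functions $G_j$ of $X_j$ satisfy $G_j-G\to0$ in $C^\infty_{\mathrm{loc}}(X)$, so the capacities converge as well. As in Section \ref{Sec3}, the minimal forms converge locally uniformly to $F$, and the defects converge to $\delta$. Fatou's lemma now gives \eqref{Eq:Suita}, and Theorem \ref{Thm:Suita} is proved.

\section{Sharpness of the Estimates} \label{Sec6}

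One family of weights shows that the dependence on $\delta$ in \eqref{Eq:Weak}, \eqref{Eq:Strong} and \eqref{Eq:Suita} cannot be improved. Take $n=1$, $k=0$, $p=2$, $\Omega=X=\DD$ and
\begin{equation*}
\varphi=\log|b|,\qquad b(z)=\frac{x-z}{1-xz},\qquad0.9<x<1.
\end{equation*}
The reproducing kernel of the disc for the measure $|\zeta|^{-1}d\lambda$ is $\frac1\pi\sum_{j\geq0}(j+\frac12)(\zeta\bar\zeta')^j$. Transporting it by $b$, we find that the kernel for $e^{-\varphi}$ at the pair $(z,0)$ is $(1+xb(z))/2\pi$. Hence
\begin{equation*}
\delta=\frac{(1-x)^2}{1+x^2},\qquad\rho=\frac{x\,|1+xb|^2}{(1+x^2)^2\,|b|}=(1-\delta)^2\Big|1+\frac{\tau^2}{4(1-\tau)}\Big|,
\end{equation*}
where $\tau=1-xb=(1-x^2)/(1-xz)$.

The set $\{|b|<1/20\}$ has area comparable to $\delta$, and $\rho\geq4$ on it. So the left side of \eqref{Eq:Weak} with $t=1$ is at least $c\delta$, for an absolute constant $c>0$. The same is true of the left side of \eqref{Eq:Suita}, which here equals $\int_\DD(\sqrt\rho-1)^2d\lambda$.

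Finally, for a large absolute constant $M$, consider the part of $\DD$ where
\begin{equation*}
|\arg(1-xz)|<\pi/8,\qquad M(1-x^2)<|1-xz|<1/2.
\end{equation*}
There $\rho\geq(1-\delta)^2(1+|\tau|^2/10)$. As $x\to1$, the integral of $|\tau|^2$ over this region is comparable to $\delta\log(1/\delta)$. Therefore $\int_\DD|\rho-1|\,d\lambda\geq c\,\delta\log(1/\delta)$ for $x$ close to $1$, which matches \eqref{Eq:Strong}.

\end{document}
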